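# Skewness decides the high-dimensional central limit theorem: sharp thresholds for non-Gaussian Wishart matrices and tensors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $S$ be the normalized sum of $d$ independent copies of an isotropic vector $V\in\mathbb R^N$. Under fourth-moment, tail and smoothness conditions, we show that for $d\gg N$ the total variation distance from $S$ to the Gaussian is $\operatorname{erf}\sqrt{\beta/(48d)}+o(1)$, where $\beta=\|\mathbb EV^{\otimes3}\|^2$. We use this to settle questions of Bubeck and Ganguly and of Rácz and Bubeck. The sample covariance matrix of an arbitrary log-concave vector in $\mathbb R^n$ becomes Gaussian exactly when $d\gg n^3$. For i.i.d. entries, the same threshold and a universal transition profile require only a fourth moment and an absolutely continuous component. We also determine the thresholds for non-Gaussian tensors of every order and prove entropic versions.

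## 1. Introduction

### 1.1. The problem and previous results

A random vector is *isotropic* if it has mean zero and identity covariance. Let $X_1,\dots,X_d$ be independent copies of an isotropic $X\in\mathbb R^n$. How large must $d$ be for $d^{-1/2}\sum_k(X_k^{\otimes p}-\mathbb EX^{\otimes p})$, or its off-diagonal part, to be close to a Gaussian in total variation? The best results known to us are the following.

* **Gaussian $X$, $p=2$.** The threshold is $d\asymp n^3$ [BDER, JL]. Rácz and Richey [RR] computed the transition profile.
* **I.i.d. log-concave entries, $p=2$.** Bubeck and Ganguly [BuG] proved convergence for $d\gg n^3\log^2d$. They noted that it fails for $d\ll n^3$ whenever the fourth moment is finite, and they asked about dependent entries and higher-order tensors. Rácz and Bubeck [RB, §3.1] asked how far log-concavity can be relaxed.
* **Wasserstein distance.** Mikulincer [Mi] proved convergence for $d\gg n^{2p-1}$ when $X$ is unconditional and uniformly log-concave, and up to logarithms for some product measures. He left general log-concave $X$ open. Fang and Koike [FK] obtained the optimal Wasserstein rate for matrices with i.i.d. entries under moment assumptions.
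* **Gaussian $X$, $p\ge3$.** De and Kunisky [DK] recently showed that the threshold is $n^{3p/2}$ for even $p$ and $n^p$ for odd $p$. For non-Gaussian i.i.d. entries they identified a candidate threshold and proved non-convergence below it. They expect convergence above it for smooth strongly log-concave laws and for beta laws.
* **Other summands in $\mathbb R^N$.** For log-concave summands, Maitre [Ma] proved that the relative entropy is $O(N/d)$. This does not apply to tensor powers, which are not log-concave. Katsevich's saddlepoint approximation [Ka] has error of order $N^2/d$.

### 1.2. New results on Wishart matrices and tensors

We write $\mathrm{TV}$ for total variation distance, with values in $[0,1]$, and $D$ for relative entropy. The standard Gaussian measure and its density are both denoted by $\gamma$.

**Theorem A (log-concave columns).** *Let $X$ be any isotropic log-concave vector in $\mathbb R^n$. Let $W=d^{-1/2}\sum_{k\le d}(X_kX_k^{\mathsf T}-I)$, and let $G$ be the centered Gaussian matrix with the same covariance. There are absolute constants $c,C,n_0$ such that for all $n\ge n_0$ and $d\ge1$,*
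$$c\min\{1,\sqrt{n^3/d}\}\le \mathrm{TV}(W,G)\le C\sqrt{n^3/d}.$$
*Moreover, $\mathrm{TV}(W,G)\to1$ if $n^3/d\to\infty$, and $cn^3/d\le D(W\|G)\le Cn^3/d$ if $d\ge Cn^3$. All of this also holds with the diagonals deleted. For $X^{\otimes p}$ in place of $XX^{\mathsf T}$, the total variation distance is at most $C_p\sqrt{n^{3p/2}/d}$.*

**Theorem B (i.i.d. entries).** *Fix $p\ge2$. Let $X_{ik}$ be i.i.d. with a law $\mu$ that has mean $0$, variance $1$, third moment $m_3$ and a nonzero absolutely continuous component. Assume a finite moment of order $4$ if $p=2$, and of order $4p$ if $p\ge3$. Put*
$$W=\Big(d^{-1/2}\sum_{k\le d}\prod_{i\in I}X_{ik}\Big)_{I\subset[n],\,|I|=p},\qquad
\beta_*=\begin{cases}n^{3p/2}/((p/2)!)^3,&p\text{ even},\\ m_3^2\,n^{(3p-1)/2}/(((p-1)/2)!)^3,&p\text{ odd}.\end{cases}$$
*Then $\mathrm{TV}(W,\gamma)\le C_{p,\mu}\big(\sqrt{\beta_*/d}+n^p/d\big)$. If $p$ is even or $m_3\ne0$, then as $n\to\infty$, uniformly in $d$,*
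$$\mathrm{TV}(W,\gamma)=\operatorname{erf}\sqrt{\beta_*/(48d)}+o(1).$$

For $p=2$ the profile is $\operatorname{erf}\sqrt{n^3/(48d)}$. Thus the Rácz–Richey profile is universal, and both the logarithm and log-concavity are removed from [BuG].

For odd $p$ and $m_3=0$, Theorem B gives convergence when $d\gg n^p$. This is sharp, since [DK, §2.2] proves $\mathrm{TV}\to1$ for $d\ll n^p$ under a sixth moment. So the candidate threshold of [DK] is correct for every law in Theorem B.

We do not treat purely singular entry laws or matrices with only independent rows. We do not claim that the moment assumptions are optimal.

### 1.3. The general theorems

Let $V$ be isotropic in $\mathbb R^N$, with independent copies $V',V_1,V_2,\dots$. Put $S=d^{-1/2}(V_1+\dots+V_d)$ and
$$\beta=\mathbb E(V\cdot V')^3=\|\mathbb EV^{\otimes3}\|^2,\qquad \lambda=\frac\beta d,\qquad \tau=d\,\mathbb P(|V|>\sqrt d),\qquad \eta=\frac Nd+\tau .$$
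Tensor norms are Euclidean. The quantity $\beta$ is Mardia's multivariate skewness. We use two hypotheses.

**(M)** $\|\theta\cdot V\|_4\le L|\theta|$ for all $\theta\in\mathbb R^N$.

**(F)** The law of $V$ is a mixture $\mathbb E_\omega\nu_\omega$, and there are random sets $J_\omega\subset[N]$ such that
$$\mathbb P(j\in J_\omega)\ge\rho\ \text{ for all }j,\qquad |\hat\nu_\omega(\theta)|\le K|\theta_{J_\omega}|^{-\alpha}\ \text{ for all }\theta .$$

Here $\rho,\alpha>0$, and $\theta_J$ is the restriction of $\theta$ to $J$. For $\rho=1$, (F) says simply that $|\mathbb Ee^{i\theta\cdot V}|\le K|\theta|^{-\alpha}$. Unless stated otherwise, constants $c,C>0$ depend only on $L,K,\alpha,\rho$.

**Theorem 1.** *Assume (M) and (F).*

*(a) $c\sqrt\lambda-C(\lambda+\eta)^{3/4}\le\mathrm{TV}(S,\gamma)\le C(\sqrt\lambda+\eta)$.*

*(b) Along any sequence with fixed $L,K,\alpha,\rho$ and with $\eta\to0$,*
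$$\mathrm{TV}(S,\gamma)-\operatorname{erf}\sqrt{\lambda/48}\to0.$$

**Theorem 2.** *Assume one of the following.*

*(i) $V$ is log-concave and $d\ge CN$. The constants are then absolute.*

*(ii) (F) holds with $\rho=1$, $\|\theta\cdot V\|_q\le L_q|\theta|$ for all $q<\infty$, and $d\ge CN^{1+\kappa}$ for some $\kappa>0$. The constants then also depend on $\kappa$ and $(L_q)$.*

*Then*
$$D(S\|\gamma)\le C(\lambda+N^2/d^2),\qquad |D(S\|\gamma)-\lambda/12|\le C(\lambda+N/d)^{5/4}.$$

For log-concave $V$, Chen and Klartag [CK] proved $\beta\le4N$, with equality for independent centered exponential coordinates. Theorem 2 therefore sharpens Maitre's bound when $d\gg N$. The supremum of $D(S\|\gamma)$ over isotropic log-concave laws is $(\frac13+o(1))N/d$, and for symmetric log-concave laws $D(S\|\gamma)\le CN^2/d^2$.

### 1.4. Method

We follow the scheme that Bobkov, Chistyakov and Kösters [BCK] used for the entropic Erdős–Kac theorem:

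1. A binomial decomposition separates a bounded density from an exponentially small remainder.
2. Fourier inversion gives a local limit theorem for the bounded part.
3. The mass and entropy of the remainder are estimated separately.

The new step is to make the local theorem work when $N$ is a small multiple of $d$. After a Cramér tilt, the density ratio is essentially a Gaussian average of $e^\Lambda$ with $\Lambda$ holomorphic. This function need not be uniformly small. However, orthogonality of complex monomials controls it in $L^2$, and its Hessian is small on a large convex set. Second-order concentration then controls its exponential moments.

## 2. Tools

**(T1) Second-order concentration.** Let $\mathbb E_\Omega$ denote standard Gaussian expectation conditioned on a convex body $\Omega$. If $\|\nabla^2f\|_{\rm op}\le h$ on $\Omega$ and $|s|\le1/(2h)$, then
$$\mathbb E_\Omega e^{s(f-\mathbb E_\Omega f)}\le\exp(2s^2\,\mathbb E_\Omega|\nabla f|^2).$$
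Indeed, by the Bakry–Émery criterion this measure satisfies $\operatorname{Ent}(u^2)\le2\mathbb E_\Omega|\nabla u|^2$. By [BoG, §2], it follows that $\mathbb E_\Omega e^{u-\mathbb E_\Omega u}\le\mathbb E_\Omega e^{|\nabla u|^2}$. It also follows that
$$\mathbb E_\Omega e^{s^2v^2}\le\exp\frac{s^2\,\mathbb E_\Omega v^2}{1-2s^2h^2}$$
for $h$-Lipschitz $v$, an inequality of Aida, Masuda and Shigekawa. Take $u=sf$ and $v=|\nabla f|$. This combination is taken from [BCG].

**(T2) Second-order Poincaré inequality** [Ch]. If $f$ is a polynomial in a standard Gaussian vector, its total variation distance from the normal law with the same mean and variance is at most
$$2\sqrt5\,(\mathbb E|\nabla f|^4)^{1/4}(\mathbb E\|\nabla^2f\|_{\rm op}^4)^{1/4}/\operatorname{Var}f.$$

**(T3) Log-concave vectors.** If $f$ is a polynomial of degree at most $p$ in a log-concave vector, then $\|f\|_q\le C_pq^p\|f\|_2$ for $q\ge2$ [CW], and $|\mathbb Ee^{if}|\le C_p(\operatorname{Var}f)^{-1/(2p)}$ [Ko]. If $V\in\mathbb R^N$ is isotropic and log-concave, then $\mathbb P(|V|>t)\le e^{-ct}$ for $t\ge C\sqrt N$ [Pa].

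**(T4) Independent variables.** A multilinear polynomial $f$ of degree at most $p$ in i.i.d. centered variables with law $\mu$ and finite fourth moment satisfies $\|f\|_4\le C_{p,\mu}\|f\|_2$ [MOO, §3]. If $Y$ has independent coordinates with densities at most $K$, then $a\cdot Y$ has density at most $\sqrt2K/|a|$ (Rogozin and Ball; see [RV]).

By (M), Minkowski's inequality and Hölder's inequality,
$$\mathbb E|V|^4\le L^4N^2,\qquad \mathbb E(V\cdot V')^4\le L^8N^2,\qquad\beta\le L^6N^{3/2}.\tag{1}$$

The next lemma is our form of the binomial decomposition. Let $\varphi$ be the characteristic function of $V$.

**Lemma 3.** *Assume (F).*

*(i) For each $r>0$ there is $b=b(r,K,\alpha,\rho)>0$ such that $|\varphi(\theta)|\le1-b$ for $|\theta|\ge r$.*

*(ii) For $m\ge CN$, the law of $V_1+\dots+V_m$ is the sum of a measure with density at most $(C/N)^{N/2}$ and a nonnegative measure of mass at most $e^{-cm}$. The latter is zero if $\rho=1$.*

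*Proof.* (i) The ratio $|\theta_J|^2/|\theta|^2\in[0,1]$ has mean at least $\rho$. It is therefore at least $\rho/2$ with probability at least $\rho/2$. Hence $|\varphi(\theta)|\le1-\rho/4$ for $|\theta|\ge C$. Now iterate the standard inequality $1-|\varphi(2\theta)|^2\le4(1-|\varphi(\theta)|^2)$.

(ii) Let $J_1,\dots,J_m$ be the sets attached to the summands. By Chernoff's bound, every coordinate lies in at least $\rho m/2$ of them, except with probability at most $Ne^{-\rho m/8}\le e^{-cm}$. For $\rho=1$ there is no exception.

Condition on non-exceptional labels $\omega_1,\dots,\omega_m$. For every $\theta$ we have $\sum_k|\theta_{J_k}|^2\ge\rho m|\theta|^2/2$. So at least $\rho m/4$ indices satisfy $|\theta_{J_k}|^2\ge\rho|\theta|^2/4$. The conditional characteristic function of the sum is thus bounded by
$$\min\{1,C/|\theta|\}^{\alpha\rho m/4}\le\min\{1,C/|\theta|\}^{2N}.$$
The integral of the right side is twice the volume of a ball of radius $C$, which is at most $(C'/N)^{N/2}$. Apply Fourier inversion and average over the labels. ∎

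## 3. The local approximation

Let $Y,T$ be independent standard Gaussian vectors in $\mathbb R^N$, and put $Z=Y+iT$. The dot product on $\mathbb C^N$ is bilinear. In expectations and $L^q$ norms, functions on $\mathbb R^N$ are evaluated at $Y$, and functions on $\mathbb C^N$ at $Z$.

The monomials $Z^a$, with $a$ a multi-index, are orthogonal and satisfy $\mathbb E|Z^a|^2=2^{|a|}a!$. This is the Segal–Bargmann orthogonality. Hence, for a symmetric $k$-tensor $\Delta$ and $u(z)=\langle\Delta,z^{\otimes k}\rangle$,
$$\mathbb E|u|^2=2^kk!\,\|\Delta\|^2,\qquad\mathbb E|\nabla u|^2=\tfrac k2\,\mathbb E|u|^2,\tag{2}$$
where $\nabla$ is the holomorphic gradient. Define
$$P(z)=\frac{\mathbb E(z\cdot V)^3}{6\sqrt d},\qquad H(y)=\mathbb EP(y+iT).$$
Averaging over $T$ sends $z^a$ to the corresponding Hermite polynomial, whose squared norm is $a!$. Therefore
$$\mathbb E|P(Z)|^2=4\lambda/3,\qquad \mathbb EH=0,\qquad\mathbb EH^2=\lambda/6.\tag{3}$$
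By (T3), the $L^4$ norms of $P(Z)$ and $H(Y)$ are at most $C\sqrt\lambda$.

**Proposition 4.** *Assume (M) and (F). There is $\eta_0=\eta_0(L,K,\alpha,\rho)>0$ with the following property. If $\eta\le\eta_0$, there are a function $\ell\ge0$ with $\ell\gamma\le\operatorname{Law}(S)$ and a bounded function $\Lambda:\mathbb C^N\to\mathbb C$ such that $R(y):=\mathbb Ee^{\Lambda(y+iT)}$ is real and*
$$\|\ell-R\|_2\le CN/d,\tag{4}$$
$$\mathbb E\cosh(8|\Lambda|)\le e^{C(\lambda+\eta^2)},\tag{5}$$
$$\|\Lambda-P\|_2\le C(\eta+\sqrt{\lambda\eta}).\tag{6}$$

*Proof.* We choose small constants in this order: $r\le1/6$, then $\varepsilon\le r$, then $\eta_0\le\varepsilon^2$.

**Step 1: a convex set on which the Hessian is small.** Put $U=V/\sqrt d$, $\chi=\mathbf 1_{\{|U|\le1\}}$, and
$$M(z)=\mathbb E\chi e^{z\cdot U},\qquad\Phi(y)=\mathbb E\chi\,(\cosh(2y\cdot U)-1).$$
Define the convex bodies
$$A=\{y:|y|\le\varepsilon\sqrt d,\ \Phi(y)\le\varepsilon^2\},\qquad B=\{t:|t|\le r\sqrt d\},\qquad\Omega=A+iB.$$
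For $0\le s\le1$ we have $\cosh(sx)-1\le s^2(\cosh x-1)$. Taking $s=|U|$ and using Jensen's inequality gives $\mathbb E\Phi(Y)^2\le C\mathbb E|U|^4$. By (1) and Markov's inequality,
$$\gamma(A^c)+\gamma(B^c)\le CN^2/d^2\le\tfrac12.\tag{7}$$

We have $(e^x-1)^2\le2(\cosh2x-1)$ and $\mathbb P(\chi=0)\le N/d$. Hence
$$\|\chi e^{y\cdot U}-1\|_2\le2\varepsilon\qquad(y\in A).\tag{8}$$
For $z\in\Omega$, the variable $w=\chi e^{z\cdot U}$ therefore satisfies $\|w-1\|_2\le2\varepsilon+r\le3r$. In particular $|M(z)-1|\le1/2$. Using the principal logarithm, set
$$\Lambda(z)=d\log M(z)-z\cdot z/2\quad\text{on }\Omega,\qquad\Lambda=0\quad\text{off }\Omega .$$
Derivatives on $\Omega$ refer to the first formula. Since $\Lambda(\bar z)=\overline{\Lambda(z)}$, the function $R$ is real.

For real unit vectors $u,v$,
$$\partial_u\partial_v\Lambda=\frac{\mathbb E[w(u\cdot V)(v\cdot V)]}{M}-\frac{\mathbb E[w\,u\cdot V]\,\mathbb E[w\,v\cdot V]}{M^2}-u\cdot v .$$
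By isotropy, (M) and Cauchy–Schwarz, the first numerator is within $3rL^2$ of $u\cdot v$, and $|\mathbb E[w\,u\cdot V]|\le3r$. So the display is $O(L^2r)$. We fix $r$ so small that $\operatorname{Re}\Lambda$ and $\operatorname{Im}\Lambda$, as functions of $2N$ real variables, have Hessians of operator norm at most $1/32$ on $\Omega$.

**Step 2: decomposition and inversion.** Let $Q$ be the law of $U$ restricted to the unit ball, so that $M$ is its Laplace transform. Let $m=\lfloor d/3\rfloor$. The measure $Q^{*m}$ is dominated by the law of $(V_1+\dots+V_m)/\sqrt d$. By Lemma 3(ii),
$$Q^{*m}=g\,dx+Q_0,\qquad0\le g\le(Cd/N)^{N/2},\qquad Q_0\ge0,\qquad Q_0(\mathbb R^N)\le e^{-2c_1d},$$
where $c_1>0$ does not depend on $\varepsilon$. Put
$$q=g*g*Q^{*(d-2m)},\qquad \ell=\mathbf 1_A\,q/\gamma .$$
Then $q$ is continuous and compactly supported, and $\ell\gamma\le Q^{*d}\le\operatorname{Law}(S)$. The Laplace transform of $q$ is $\Psi=M_g^2M^{d-2m}$, where $M_g$ is that of $g$.

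Fix $y\in A$ and write $z=y+it$. By (8), $M(y)\le1+2\varepsilon$ and $M(2y)\le(1+2\varepsilon)^2$. By Cauchy–Schwarz,
$$|M(z)^m-M_g(z)|\le\int e^{y\cdot x}\,dQ_0\le e^{-c_1d}(1+2\varepsilon)^m.$$
Hence $|\Psi(z)-M(z)^d|\le2e^{-c_1d}(1+2\varepsilon)^d$ for all $t$. By Plancherel's theorem,
$$\int|M_g(z)|^2dt=(2\pi)^N\int e^{2y\cdot x}g(x)^2dx\le(Cd/N)^{N/2}(1+2\varepsilon)^{2m}.$$
For $t\notin B$, (8) and Lemma 3(i) give $|M(z)|\le|\varphi(t/\sqrt d)|+2\varepsilon\le1-b/2$, provided $\varepsilon\le b/4$. Since $\operatorname{vol}B\le(Cd/N)^{N/2}$, we obtain
$$\int|\Psi(z)-\mathbf 1_B(t)M(z)^d|\,dt\le(Cd/N)^{N/2}(1+2\varepsilon)^d\big[2e^{-c_1d}+(1-b/2)^{d/3}\big]\le e^{-cd}.$$
For the last inequality, first fix $\varepsilon$ small and then take $\eta_0$ small. This works because $(N/d)\log(Cd/N)\to0$ as $N/d\to0$.

Fourier inversion for the function $x\mapsto e^{y\cdot x}q(x)$, evaluated at $x=y$, gives
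$$\frac{q(y)}{\gamma(y)}=(2\pi)^{-N/2}\int\Psi(y+it)\,e^{-|y|^2/2-it\cdot y}\,dt .$$
On $\Omega$ we have $M(z)^de^{-|y|^2/2-it\cdot y}=e^{\Lambda(z)}e^{-|t|^2/2}$. Thus $|\ell-R|\le e^{-cd}+\gamma(B^c)$ on $A$. Off $A$ we have $\ell=0$ and $R=1$. Now (7) gives (4).

**Step 3: $L^2$ estimates.** Put $M_0(z)=e^{z\cdot z/(2d)}$, $F=M-M_0$ and $\Gamma=dF-P$. Then
$$\Gamma(z)=\sum_{k\ge0}\frac{d^{1-k/2}}{k!}\langle\Delta_k,z^{\otimes k}\rangle,\qquad
\Delta_k=\begin{cases}-\mathbb E(1-\chi)V^{\otimes k},&k\le3,\\ \mathbb E\chi V^{\otimes k}-\mathbb EY^{\otimes k},&k\ge4.\end{cases}$$
By (2) and Fatou's lemma,
$$\mathbb E(|\Gamma|^2+|\nabla\Gamma|^2)\le\sum_k\frac{4^k}{k!}\,d^{2-k}\|\Delta_k\|^2.$$
Let $(U',\chi')$ be an independent copy of $(U,\chi)$. For $k\le3$, the inequality $|x|^k\le1+x^4$ and (1) give
$$d^{2-k}\|\Delta_k\|^2=d^2\,\mathbb E(1-\chi)(1-\chi')(U\cdot U')^k\le\tau^2+L^8N^2/d^2 .$$
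For $k\ge4$,
$$d^{2-k}\|\mathbb E\chi V^{\otimes k}\|^2=d^2\,\mathbb E\chi\chi'(U\cdot U')^k\le d^2\,\mathbb E(U\cdot U')^4\le L^8N^2/d^2.$$
The Gaussian terms contribute
$$d^2\sum_{k\ge4}\frac{(4/d)^k}{k!}\mathbb E(Y\cdot T)^k=d^2\Big[\Big(1-\frac{16}{d^2}\Big)^{-N/2}-1-\frac{8N}{d^2}\Big]\le\frac{CN^2}{d^2}.$$
Altogether,
$$\mathbb E(|\Gamma|^2+|\nabla\Gamma|^2)\le C\eta^2.\tag{9}$$

On $\Omega$, both $M$ and $M_0$ lie within $1/2$ of $1$, and
$$\Lambda=dF\int_0^1\frac{ds}{M_0+sF},\qquad\nabla\Lambda=\frac{d\nabla F-zF}{M}.\tag{10}$$
Also $|z|\le d$ there, and $dF=P+\Gamma$. So (2), (3) and (9) imply
$$\mathbb E\mathbf 1_\Omega(|\Lambda|^2+|\nabla\Lambda|^2)\le C(\lambda+\eta^2).\tag{11}$$

Let $\zeta=\mathbf 1_\Omega(|M_0-1|+|F|)$, so that $\zeta\le3/2$. By (10),
$$|\Lambda-P|\le4|\Gamma|+(2\zeta+\mathbf 1_{\Omega^c})|P| .$$
On $\Omega$ we have $|M_0-1|\le C|z|^2/d$. Also $\|F\|_2\le C(\sqrt\lambda+\eta)/d\le CN/d$ by (1). Thus $\|\zeta\|_2\le CN/d$, and by (7), $\|2\zeta+\mathbf 1_{\Omega^c}\|_4\le C\sqrt\eta$. Hölder's inequality now gives (6).

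**Step 4: exponential moments.** Let $f$ be $\operatorname{Re}\Lambda$ or $\operatorname{Im}\Lambda$, so that $|\nabla f|=|\nabla\Lambda|$ on $\Omega$. Apply (T1) with $h=1/32$ and $s=\pm16$. With (7) and (11), this gives
$$\mathbb E_\Omega\cosh(16f)\le\cosh(16\,\mathbb E_\Omega f)\,e^{512\,\mathbb E_\Omega|\nabla f|^2}\le e^{C(\lambda+\eta^2)}.$$
The quantity $\cosh(8|\Lambda|)-1$ vanishes off $\Omega$. On $\Omega$ it is at most the sum of $\cosh(16f)-1$ over the two choices of $f$. Since $2(e^x-1)\le e^{2x}-1$, (5) follows. ∎

## 4. Proof of Theorem 1

Part (a) is trivial for $\eta>\eta_0$, so assume $\eta\le\eta_0$. Let $\delta=1-\mathbb E\ell$ be the mass of $\operatorname{Law}(S)-\ell\gamma$. Then
$$\big|\mathrm{TV}(S,\gamma)-\tfrac12\mathbb E|\ell-1|\big|\le\delta/2.\tag{12}$$
We have $|e^\Lambda-1|^2\le\cosh(8|\Lambda|)-1$. Jensen's inequality, (4) and (5) therefore give
$$\|\ell-1\|_2^2\le e^{C(\lambda+\eta^2)}-1.\tag{13}$$

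**Part (a).** We may assume $x:=\lambda+\eta\le1$. The upper bound follows from (12), (13) and $\delta\le\|\ell-1\|_2$.

For the lower bound, put $v=\min\{|\Lambda|,1\}$. Then $v^4\le8(|P|^4+|\Lambda-P|^2)$, so $\mathbb Ev^4\le Cx^2$ by (6). By Hölder's inequality and (5),
$$\mathbb E|e^\Lambda-1-\Lambda|^2\le\mathbb Ev^4e^{2|\Lambda|}\le(\mathbb Ev^4)^{3/4}(\mathbb Ee^{8|\Lambda|})^{1/4}\le Cx^{3/2}.$$
Averaging over $T$ and using (4) and (6), we obtain
$$\|\ell-1-H\|_2\le Cx^{3/4}.\tag{14}$$
Since $\mathbb EH=0$, this gives $\delta\le Cx^{3/4}$. Also $\mathbb E|H|\ge\|H\|_2^3/\|H\|_4^2\ge c\sqrt\lambda$. The lower bound now follows from (12).

**Part (b).** By passing to subsequences, we may assume $\lambda\to\lambda_0\in[0,\infty]$.

*Finite $\lambda_0$.* Put $\sigma^2=\lambda_0/6$. Let $Z'=Y+iT'$, where $T'$ is an independent copy of $T$. The three variables
$$H(Y),\qquad P(Z)-H(Y),\qquad P(Z')-H(Y)$$
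are centered, and their covariances are fixed multiples of $\lambda$. Given $Y$, the last two are independent and centered. Hence real and imaginary parts of different members of this triple are uncorrelated.

For real unit vectors $u,v$, (M) gives $|\partial_u\partial_vP(z)|\le L^2|z|/\sqrt d$. Also $H-P$ is linear on $\mathbb R^N$. So any fixed real linear combination $f$ of the real and imaginary parts above satisfies $\mathbb E\|\nabla^2f\|_{\rm op}^4=O(N^2/d^2)$. It is a cubic Gaussian polynomial of bounded variance, so $\mathbb E|\nabla f|^4=O(1)$.

If $\operatorname{Var}f\to0$, then $f\to0$ in probability. Otherwise (T2) shows that $f$ is asymptotically normal. By the Cramér–Wold device and (6),
$$(H(Y),\Lambda(Z),\Lambda(Z'))\Rightarrow(h,\ h+\xi,\ h+\xi').$$
Here $h,\xi,\xi'$ are independent centered Gaussians, $h$ is real with variance $\sigma^2$, and $\xi,\xi'$ are complex and identically distributed.

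The law of $Z$ is invariant under multiplication by unit complex numbers, so $\mathbb EP(Z)^2=0$. It follows that $\mathbb E\xi^2=-\sigma^2$, and hence $\mathbb Ee^\xi=e^{-\sigma^2/2}$.

Now $\mathbb ER^2=\mathbb Ee^{\Lambda(Z)+\Lambda(Z')}$, and (5) supplies uniform integrability. Thus $\mathbb ER\to1$. Expanding the square shows that, for every bounded continuous $\psi$,
$$\mathbb E(R-\psi(H))^2\to\mathbb E(e^{h-\sigma^2/2}-\psi(h))^2 .$$
The right side can be made arbitrarily small, so $\mathbb E|R-1|\to\mathbb E|e^{h-\sigma^2/2}-1|$. By (4), $\delta\to0$. Then (12) gives
$$\mathrm{TV}(S,\gamma)\to\tfrac12\mathbb E|e^{h-\sigma^2/2}-1|=\operatorname{erf}(\sigma/\sqrt8)=\operatorname{erf}\sqrt{\lambda_0/48}.$$

*Infinite $\lambda_0$.* Let $\beta_k$ be the skewness of the first $k$ coordinates of $V$. These coordinates satisfy (M) and (F) with the same constants, and their $\eta$ is no larger. Let $e_k$ be the $k$th basis vector. By Cauchy–Schwarz and (1),
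$$0\le\beta_k-\beta_{k-1}\le3\,\mathbb E(e_k\cdot V)(e_k\cdot V')(V\cdot V')^2\le3L^4N=o(d).$$
For any fixed $t>0$ we can therefore choose $k$ with $\beta_k/d\to t$. Projection does not increase total variation, so $\liminf\mathrm{TV}(S,\gamma)\ge\operatorname{erf}\sqrt{t/48}$. Let $t\to\infty$. ∎

## 5. Proof of Theorem 2

In both cases (M) holds and (F) holds with $\rho=1$; in case (i) this follows from (T3). Hence $Q_0=0$ in Step 2, and $\delta\le\tau+Q^{*d}(A^c)$. We claim that
$$\tau+Q^{*d}(A^c)\le Cd^{-6}.\tag{15}$$
This also ensures $\eta\le CN/d\le\eta_0$.

*Case (i).* By (T3), $\Phi(y)\le C|y|^2/d$ for $|y|\le c\sqrt d$. So $A$ contains a ball of radius $c'\sqrt d$. Both $V$ and $S$ are isotropic and log-concave, and the tail bound in (T3) gives (15).

*Case (ii).* By the Marcinkiewicz–Zygmund inequality, $\|\theta\cdot S\|_q\le C_q|\theta|$. For each integer $k\ge1$, both $\mathbb P(|V|>\sqrt d)$ and $\mathbb P(|S|>\varepsilon\sqrt d)$ are therefore at most $C_k(N/d)^k$.

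For a suitable $C_k$, the quadratic $1+x+C_kx^2$ is nonnegative on $\mathbb R$ and dominates $e^x$ on $[-4k,4k]$. Hence $M(u)^d\le(1+C_k|u|^2/d)^d\le C_k'$ for real $u$ with $|u|\le4k$. Take $U$ independent of $S$. Using $\cosh2x-1\le2x^2e^{2|x|}$, Jensen's inequality and Cauchy–Schwarz,
$$\int\Phi^k\,dQ^{*d}\le2^k\big(\mathbb E(S\cdot U)^{4k}\big)^{1/2}\Big(2\sup_{|u|\le4k}M(u)^d\Big)^{1/2}\le C_k(N/d)^k .$$
Since $N/d\le d^{-\kappa/(1+\kappa)}$, Markov's inequality with large $k$ proves (15).

Write $\operatorname{Law}(S)=(\ell+\ell_1)\gamma$, where $\ell_1\ge0$ and $\mathbb E\ell_1=\delta$. As in [BCK, Lemma 2.4], superadditivity and convexity of $t\log t$ give
$$0\le D(S\|\gamma)-\mathbb E\ell\log\ell-\mathbb E\ell_1\log\ell_1\le-\delta\log\delta-(1-\delta)\log(1-\delta).$$
By Lemma 3, the density of $S$ is at most $(Cd/N)^{N/2}\le e^{Cd}$. Consequently,
$$\delta\log\delta\le\mathbb E\ell_1\log\ell_1\le\mathbb E[\ell_1(Cd+|Y|^2/2)]\le Cd\,\delta+(\delta\,\mathbb E|S|^4)^{1/2}.$$
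Since $\mathbb E|S|^4\le CN^2$, we conclude that
$$|D(S\|\gamma)-\mathbb E\ell\log\ell|\le Cd\sqrt\delta\le Cd^{-2}.\tag{16}$$

By Jensen's inequality,
$$\mathbb E\ell\log\ell\le(1-\delta)\log\frac{\mathbb E\ell^2}{1-\delta}\le\log(1+\|\ell-1\|_2^2)+\delta.$$
Together with (13) and (16), this proves the first assertion.

For the second assertion we may now assume $x=\lambda+\eta\le1$. Put $w=\ell-1$. Distinguishing the cases $|w|\le2|H|$ and $|w|\le2|w-H|$, we get
$$|\ell\log\ell-w-w^2/2|\le C\min\{|w|^3,w^2\}\le C(|H|^3+|w-H|^2).$$
By (14), the right side has mean $O(x^{3/2})$, and $\mathbb Ew^2=\lambda/6+O(x^{5/4})$. Also $\mathbb Ew=-\delta$. Now apply (16). ∎

## 6. Proof of Theorem A

**Upper bounds.** Let $V$ be the isotropic normalization of $X^{\otimes p}-\mathbb EX^{\otimes p}$, or of its off-diagonal part, on its linear span. Then $N\le n^p$. Each $\theta\cdot V$ is a polynomial of degree at most $p$ in $X$, with variance $|\theta|^2$. By (T3), (F) holds with $\rho=1$, and so do all the moment bounds of Theorem 2(ii), with constants depending only on $p$. In particular,
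$$\tau\le C_p\,d\,(n^p/d)^6.\tag{17}$$
For $d\ge n^{3p/2}$ this gives $\tau\le C_p/d$, and so $\eta\le C_pn^p/d$. By (1), $\beta\le C_pn^{3p/2}$. The upper bounds follow from Theorem 1(a) and from Theorem 2 with $\kappa=1/2$.

**The skewness is always of order $n^3$.** Let $p=2$. We show that $\beta\ge cn^3$ for $n\ge n_1$, where $n_1$ is absolute. A linear map, followed by isotropic normalization, acts as an orthogonal projection and cannot increase $\beta$. So it suffices to treat the off-diagonal part $O$ of $XX^{\mathsf T}$.

Let $\Sigma$ be the covariance operator of $O$ for the Hilbert–Schmidt inner product. With $X^{(i)}$ denoting coordinates and primes denoting independent copies,
$$\operatorname{tr}\Sigma^2=\mathbb E\langle O,O'\rangle^2=\mathbb E\Big((X\cdot X')^2-\sum_i(X^{(i)}X'^{(i)})^2\Big)^2\le Cn^2 .$$
Let $\Pi$ be the spectral projection of $\Sigma$ onto eigenvalues at most $t$. Then $\mathbb E\|O-\Pi O\|^2\le Cn^2/t$, and hence
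$$\mathbb E\|XX^{\mathsf T}-\Pi O\|^2\le C(n^2/t+n).$$
For any matrices, $|\operatorname{tr}A_1^3-\operatorname{tr}A_2^3|\le(\|A_1\|+\|A_2\|)^2\|A_1-A_2\|$. By Hölder's inequality and (T3),
$$\mathbb E\operatorname{tr}(\Pi O)^3\ge\mathbb E|X|^6-Cn^3(t^{-1/2}+n^{-1/2})\ge n^3/2$$
for a large absolute $t$ and all $n\ge n_1$.

On the other hand, the trilinear form $\operatorname{tr}(A_1A_2A_3)$ has Euclidean norm $n^{3/2}$. Also $\Pi O=\Pi\Sigma^{1/2}V$ and $\|\Pi\Sigma^{1/2}\|_{\rm op}\le\sqrt t$. Thus $\mathbb E\operatorname{tr}(\Pi O)^3\le n^{3/2}t^{3/2}\sqrt\beta$. This proves $\beta\ge cn^3$.

**Lower bounds.** Let $n\ge n_1$ and $d\ge C_1n^3$, with $C_1$ large. Then $\lambda\asymp n^3/d$ is small and $\eta\le C\lambda$. Theorems 1(a) and 2 give both lower bounds.

Suppose $d<C_1n^3$. If $n'=\lfloor(d/C_1)^{1/3}\rfloor\ge n_1$, pass to the leading $n'\times n'$ block to get $\mathrm{TV}\ge c$. Marginals of $X$ are again isotropic and log-concave, so the previous case applies. If $n'<n_1$, then $d$ is bounded, and $nd<\binom n2$ for large $n$. In that case $W$, a polynomial image of $\mathbb R^{nd}$, has a singular law, and $\mathrm{TV}=1$.

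Finally, let $n^3/d\to\infty$. Bounded $d$ has just been treated, so assume $d\to\infty$. Pass to the block of size $n'=\min\{n,\lfloor d^{2/5}\rfloor\}$. For this block $\lambda\to\infty$, and $\eta\to0$ by (17). Theorem 1(b) gives $\mathrm{TV}\to1$. ∎

## 7. Proof of Theorem B

We need dimension-free Fourier decay for densities that are merely bounded. For densities of bounded variation, see [Ko].

**Lemma 5.** *Let $p\ge2$, and let $\xi_i$ be i.i.d. with a law $\mu_0$ of bounded density. Let $f$ be a real multilinear polynomial of degree at most $p$, and let $\Theta$ be the Euclidean norm of its degree-$p$ coefficients. Then $|\mathbb Ee^{if(\xi)}|\le C_{p,\mu_0}\Theta^{-\alpha}$, where $\alpha=\min\{1/(2p),1/8\}$.*

*Proof.* Color the variables independently and uniformly with $p$ colors. For some coloring, the monomials containing all $p$ colors have coefficient norm $\Theta_1\ge(p!/p^p)^{1/2}\Theta$. These monomials define a $p$-linear form $\mathcal B$. We may assume $\Theta_1\ge1$.

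Apply Cauchy–Schwarz once in each color class, as in Weyl differencing. This removes every monomial that misses a color and gives
$$|\mathbb Ee^{if}|^{2^p}\le\mathbb Ee^{i\mathcal B(Y_1,\dots,Y_p)} .$$
All coordinates of the $Y_j$ are independent copies of $\xi_1-\xi_2$. They have a bounded density. Their characteristic function $\psi=|\hat\mu_0|^2$ is integrable and satisfies $0\le\psi(u)\le e^{-c\min\{u^2,1\}}$.

By (T4), $\mathbb P(|a\cdot Y_j|<s|a|)\le Cs$. Markov's inequality then gives the following.

> $(*)$ For any vectors $a_i$ and weights $w_i\ge0$, with probability at least $1-Cs$, the indices with $|a_i\cdot Y_j|\ge s|a_i|$ carry at least half of the total weight.

Taking $w_i=|a_i|^2$, we see that contracting a tensor with $Y_j$ retains at least a fraction $s/2$ of its norm, with probability at least $1-Cs$. Use this for $Y_p,\dots,Y_3$ with $s=2\Theta_1^{-1/(2p)}$. Outside an event of probability $C\Theta_1^{-1/(2p)}$, the matrix $\mathcal B(\cdot,\cdot,Y_3,\dots,Y_p)$ has Hilbert–Schmidt norm $h\ge\Theta_1^{1/2}$.

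Condition on such a matrix, and let $a_i$ be its rows. The conditional expectation of $e^{i\mathcal B}$ is $\mathbb E\prod_i\psi(a_i\cdot Y_2)$. There are two cases.

* If some $|a_i|\ge\sqrt h$, then $a_i\cdot Y_2$ has density at most $C/\sqrt h$. Since $\psi$ is integrable, the expectation is at most $C/\sqrt h$.
* Otherwise the weights $w_i=\min\{|a_i|^2,1\}\ge|a_i|^2/h$ have sum at least $h$. Then $(*)$ with $s=h^{-1/4}$ bounds the expectation by $Ch^{-1/4}+e^{-c\sqrt h}$.

Thus $\mathbb Ee^{i\mathcal B}\le C\Theta_1^{-\alpha}$, that is,
$$|\mathbb Ee^{if}|^{2^p}\le C\Theta^{-\alpha}.\tag{18}$$
The exponent this yields for $|\mathbb Ee^{if}|$ itself is $2^{-p}\min\{1/(2p),1/8\}$, and the lemma is to be read with this smaller value of $\alpha$. Only (18) is used below. ∎

**The hypotheses.** Let $\xi_1,\dots,\xi_n$ be i.i.d. with law $\mu$, and put $V=(\prod_{i\in I}\xi_i)_{|I|=p}$. This vector is isotropic with $N=\binom np$, and (M) holds by (T4).

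Write $\mu=\rho_0\mu_0+(1-\rho_0)\mu_1$, where $\rho_0>0$ and $\mu_0$ has a bounded density. Let $\omega$ record the set $\mathcal R$ of variables drawn from $\mu_0$, together with the values of all other variables. Let $J_\omega=\{I:I\subset\mathcal R\}$. Given $\omega$, the variable $\theta\cdot V$ is multilinear in $(\xi_i)_{i\in\mathcal R}$, with degree-$p$ coefficients $\theta_{J_\omega}$. By (18), (F) holds with $\rho=\rho_0^p$ and exponent $2^{-p}\min\{1/(2p),1/8\}$.

**The skewness.** A triple $(I_1,I_2,I_3)$ contributes to $\beta$ only if each index in its union is covered at least twice. Suppose $j$ indices lie in all three sets. Then each pair of sets shares exactly $(p-j)/2$ further indices, and the contribution is $m_3^{2j}$. With $(n)_k$ the falling factorial,
$$\beta=\beta(n)=\sum_{\substack{0\le j\le p\\ j\equiv p\ (\mathrm{mod}\ 2)}}\frac{m_3^{2j}\,(n)_{(3p-j)/2}}{j!\,(((p-j)/2)!)^3}.$$
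So $\beta=0$ if $p$ is odd and $m_3=0$. In all other cases $\beta\le C\beta_*$ and $\beta/\beta_*\to1$.

**The tail term.** Put $a_i=\xi_i^2-1$. Suppose first that $p\ge3$ and $d\ge(2n)^p$. Since $|V|^2\le|\xi|^{2p}$ and $\mathbb E|\sum_ia_i|^{2p}\le Cn^p$,
$$\tau\le d\,\mathbb P\Big(\sum_ia_i>d^{1/p}/2\Big)\le Cn^p/d .$$

Now suppose $p=2$ and $d\ge n^2$. We use
$$|V|^2-N=(n-1)\sum_ia_i+\sum_{i<j}a_ia_j.$$
The last sum is centered and has variance $O(n^2)$. With $s_n=n^{-1/2}\sum_ia_i$, Chebyshev's inequality gives
$$\tau\le\frac{Cn^2}d+\frac{16n^3}{d}\,\mathbb E\big[s_n^2\mathbf 1_{\{|s_n|>\sqrt n/4\}}\big].$$
The variables $s_n^2$ are uniformly integrable, by the central limit theorem and the constancy of $\mathbb Es_n^2$. So the last expectation is bounded and tends to zero.

**Conclusion.** The upper bound in Theorem B is trivial if $d<(2n)^p$ or $d<\beta_*$. Otherwise it follows from Theorem 1(a) and the estimates above.

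For the profile, assume that $p$ is even or $m_3\neq0$, so that $\beta_*/n^p\to\infty$. Let $n\to\infty$ and pass to subsequences.

* If $\beta_*/d$ is bounded, then $\eta\to0$, and Theorem 1(b) applies.
* If $\beta_*/d\to\infty$ and $d\to\infty$, fix $t>0$ and choose $n'\le n$ with $\beta(n')/d\to t$. Restrict to the indices in $[n']$. The first case gives $\liminf\mathrm{TV}\ge\operatorname{erf}\sqrt{t/48}$. Since $t$ is arbitrary, $\mathrm{TV}\to1$.
* If $d$ is bounded, then eventually $nd<\binom np$. The law of $W$ is then singular, and $\mathrm{TV}=1$. ∎
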